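\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{What galactic microlensing determines: uniqueness of the deflection law\\ and the case of acoustic Schwarzschild black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galactic microlensing has been proposed as a test of the tuning parameter $\xi$ of acoustic Schwarzschild black holes. This work solves the underlying inverse problem for circular two-image thin lenses, without an expansion in any small parameter. We find all lenses that share a given light curve. They form an infinite-dimensional family, which for the Paczy\'{n}ski curve includes an explicit extended body of positive surface density. We then prove that, under a mild condition at the capture radius, the whole deflection law is fixed by the light curves at two source distances, or by one light curve and its centroid shift. Light curves over an interval of distances fix it without that condition, so the exception in Asada's inverse-square theorem does not survive beyond linear order. For the acoustic black hole we use exact null geodesics to find the residual left by the best Schwarzschild fit. It equals $0.01086\,q(10-q)\varepsilon^{2}$ to leading order, where $q=8\xi/(1+\xi)^{2}$ and $\varepsilon$ is the ratio of the total mass to the Einstein radius. For Cygnus X-1, A0620-00 and GRO J1655-40 this is about $10^{-16}$ or less, and a survey would need some $10^{32}$ photons to detect $\xi$ without an independent mass measurement.
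\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
Sound in a moving fluid propagates as if in a curved spacetime, and a supersonic flow gives it a horizon \cite{Unruh,Barcelo}. Ge et al.\ \cite{Ge} placed such a flow around a gravitational black hole. The resulting acoustic Schwarzschild metric depends on a mass $M$ and a tuning parameter $\xi$. Its shadow and its bending angle were studied in \cite{Guo,Qiao}.

Akhtaryanova, Karimov, Khidirov and Izmailov \cite{AKKI} recently treated this object as a galactic microlens. They showed that at fixed $M$ the Einstein radius, the duration and the rate of events grow with $\xi$. They also reported changes of $10^{-10}$ to $10^{-9}$ in the peak magnification, and suggested that survey statistics could reveal $\xi$. To assess such a proposal one has to know which lenses can produce the same light curves.

Earlier work on this question is perturbative or tied to particular models. Mortlock and Turner \cite{MT} raised the prospect of a model-independent inversion for the deflection law, but worked with a parametrized one. Ebina et al.\ \cite{Ebina} and Lewis and Wang \cite{LW} found that the first relativistic correction cancels in the total magnification and in the centroid. Keeton and Petters \cite{KP1,KP2} extended the cancellation to all post-Newtonian metrics and computed the next term. Asada \cite{Asada} showed that, at linear order, the only distance-independent correction to the bending angle that leaves the light curve unchanged is an inverse square of the impact parameter. Light curves of selected extended bodies were computed in \cite{Croon}.

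This work treats the nonlinear problem for an arbitrary two-image deflection law. We describe all laws with a given light curve (Theorem 1) and prove that three kinds of additional data each remove the ambiguity (Theorem 2). To our knowledge these are the first such uniqueness results for unresolved images. We then find the sharp size of the signal of $\xi$ once the mass is fitted (Theorem 3). It is about seven orders of magnitude below the values in \cite{AKKI}, whose origin we also identify.

Sec.~\ref{sec2} collects the properties of the acoustic lens. Secs.~\ref{sec3} and \ref{sec4} solve the inverse problem. Sec.~\ref{sec5} derives the acoustic light curves, Sec.~\ref{sec6} turns to survey statistics, and Sec.~\ref{sec7} concludes. Throughout, $G=c=1$.

\section{Acoustic black hole}
\label{sec2}
The metric is \cite{Ge,Guo}
\begin{equation}
ds^{2}=-f\,dt^{2}+\frac{dr^{2}}{f}+r^{2}d\Omega^{2},\qquad
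f=\left(1-\frac{2M}{r}\right)\left[1-\frac{2M\xi}{r}\left(1-\frac{2M}{r}\right)\right],
\end{equation}
with $\xi\geq0$. Acoustic horizons exist for $\xi\geq4$, at $r=M(\xi\pm\sqrt{\xi^{2}-4\xi})$. As in \cite{AKKI,Qiao}, we assume that light follows the null geodesics of this metric. Multiplying out gives
\begin{equation}
f=1-\frac{2m}{r}+\frac{qm^{2}}{r^{2}}-\frac{pm^{3}}{r^{3}},\qquad
m=(1+\xi)M,\quad q=\frac{8\xi}{(1+\xi)^{2}},\quad p=\frac{8\xi}{(1+\xi)^{3}}.
\end{equation}
The total mass is therefore $m$, and $0\leq p\leq q\leq2$.

Put $w=1/r$ and $s(w)=w\sqrt{f}$. A ray of impact parameter $b$ obeys $(dw/d\phi)^{2}=b^{-2}-s^{2}$. In terms of the inverse function $w(s)$, the substitution $s=b^{-1}\sin t$ gives the bending angle
\begin{equation}
\alpha(b)=2\int_{0}^{\pi/2}w'\!\left(\frac{\sin t}{b}\right)dt-\pi .
\label{alpha}
\end{equation}
By Lagrange inversion, the coefficient of $s^{n}$ in $w'(s)$ equals that of $w^{n}$ in $f^{-(n+1)/2}$. Hence $\alpha=\sum_{n\geq1}a_{n}(m/b)^{n}$, with
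\begin{equation}
a_{1}=4,\qquad a_{2}=\frac{3\pi}{4}(5-q),\qquad a_{3}=\frac{128}{3}-16q+\frac{8p}{3}.
\label{an}
\end{equation}
The first two terms agree with \cite{Qiao,AKKI}. Since $q$ and $p$ are bounded, the series converges for small $m/b$ uniformly in $\xi$.

We call a deflection law \emph{admissible} if it is $C^{1}$ on an interval $(b_{c},\infty)$ with $b_{c}\geq0$, has $\alpha'<0$, tends to zero at infinity and diverges at $b_{c}$. We call it \emph{tame} if, in addition,
\begin{equation}
(b^{2}-b_{c}^{2})\,\alpha(b)\to0\qquad\text{as } b\to b_{c}.
\label{tame}
\end{equation}
The point-mass law $4m/b$ is tame. So is any admissible law with the logarithmic divergence of a photon sphere.

The exact law (\ref{alpha}) is tame for $\xi=0$ and for all $\xi\geq4$. Indeed, in these cases $f=\prod_{j}(1-r_{j}w)$ with all $r_{j}>0$. With $Q=\sum_{j}r_{j}/(1-r_{j}w)$ we have
\begin{equation}
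\frac{s'}{s}=\frac1w-\frac Q2,\qquad
\frac{s''}{s}=\left(\frac1w-\frac Q2\right)^{2}-\frac{1}{w^{2}}-\frac{Q'}{2}.
\end{equation}
Outside the outermost horizon $wQ$ increases from $0$ to $\infty$, so $s$ has a single maximum, of height $1/b_{c}$. Up to and including this maximum $s''<0$. Thus $w(s)$ is strictly convex, and (\ref{alpha}) gives $\alpha'<0$. The maximum is nondegenerate, so $\alpha$ diverges logarithmically at $b_{c}$.

\section{Microlensing observables}
\label{sec3}
We start from the thin-lens equation used in \cite{AKKI,Asada},
\begin{equation}
y=b-D\alpha(b),\qquad D=\frac{D_{L}D_{LS}}{D_{S}},\qquad y=D_{L}\beta .
\label{lens}
\end{equation}
Here $\beta$ is the source angle, and $D_{L}$, $D_{S}$, $D_{LS}$ are the observer--lens, observer--source and lens--source distances. For an admissible law, Eq.~(\ref{lens}) has exactly one solution $b=X(y)$ for each real $y$. It satisfies $0<X'<1$, $X(y)-y\to0$ as $y\to+\infty$, and $X(y)\to b_{c}$ as $y\to-\infty$.

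A source at $y>0$ has two images, on opposite sides of the lens, at $b_{\pm}=X(\pm y)$. Their magnifications are $b_{\pm}X'(\pm y)/y$. In terms of
\begin{equation}
P_{n}(y)=b_{+}^{n}-(-b_{-})^{n},
\end{equation}
the total magnification $A$ and the centroid position $C$ are
\begin{equation}
A=\frac{P_{2}'}{2y},\qquad C=\frac{P_{3}'}{3yA}.
\label{AC}
\end{equation}
By the \emph{light curve at distance $D$} we mean the function $A(y)$ for all $y>0$. The geometry and the relative motion are thus taken as known.

Since $P_{2}(0)=0$, knowing the light curve is the same as knowing $P_{2}$. For two admissible laws $\alpha$ and $\tilde\alpha$, define
\begin{equation}
\Delta(y)=\tilde X(y)^{2}-X(y)^{2}.
\end{equation}
Then $\tilde P_{2}(y)-P_{2}(y)=\Delta(y)-\Delta(-y)$, which proves the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Two admissible laws have the same light curve at distance $D$ if and only if $\Delta$ is even. Consequently, the laws with the same light curve as $\alpha$ are exactly the admissible laws of the parametric form}
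\begin{equation}
\tilde b(y)=\sqrt{X(y)^{2}+\Delta(y)},\qquad \tilde\alpha=\frac{\tilde b(y)-y}{D},\qquad \Delta(-y)=\Delta(y).
\label{family}
\end{equation}

Any even $\Delta$ of compact support and small $C^{1}$ norm preserves $0<\tilde b'<1$ and the behaviour at both ends. It therefore gives an admissible law, which is tame if $\alpha$ is. A single light curve always leaves a whole function undetermined.

Two examples are instructive. Take a point mass, with $R=\sqrt{4mD}$ and
\begin{equation}
u=\frac yR,\qquad S=\sqrt{u^{2}+4},\qquad x_{0}=\frac XR=\frac{u+S}{2},\qquad A_{P}=\frac{u^{2}+2}{uS},
\label{pacz}
\end{equation}
where $A_{P}$ is the Paczy\'{n}ski curve \cite{Pacz}. A constant $\Delta>0$ gives
\begin{equation}
D\tilde\alpha(b)=\frac{R^{2}}{\sqrt{b^{2}-\Delta}}+b-\sqrt{b^{2}-\Delta}
=\frac{R^{2}}{b}+\frac{\Delta}{2}\left(\frac1b+\frac{R^{2}}{b^{3}}\right)+O(\Delta^{2}).
\label{cube}
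\end{equation}
The linear term appears in \cite{Asada}, where it is discarded because it depends on the distances. For an individual event, however, it shows that a small $b^{-3}$ correction only changes the fitted mass.

The second example is $\Delta=-R^{2}/(u^{2}+4)$. Put $\sigma=1/(1+x_{0}^{2})$ and $\rho=\sqrt{1-\sigma^{2}}$. Using $u=x_{0}-1/x_{0}$ and $S=x_{0}+1/x_{0}$, we obtain
\begin{equation}
\frac{\tilde b}{R}=x_{0}\rho,\qquad \frac{D\tilde\alpha}{R}=\frac{1}{x_{0}}-x_{0}(1-\rho).
\label{cloud}
\end{equation}
Here $\tilde b$ increases with $x_{0}$. The angle $\tilde\alpha$ decreases, because
\begin{equation*}
x_{0}\frac{d\rho}{dx_{0}}=\frac{2x_{0}}{\sqrt{2+x_{0}^{2}}\,(1+x_{0}^{2})^{2}}<\frac{1}{x_{0}^{2}} .
\end{equation*}
The law is admissible and tame, with $b_{c}=0$. The fraction of the mass inside the projected radius $\tilde b$ is
\begin{equation}
\mathcal M=\frac{\tilde b\tilde\alpha}{4m}=2\rho-\rho^{2}-\frac{\rho(1-\rho)}{\sigma},\qquad
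\frac{d\mathcal M}{d\rho}=\frac{2\sigma^{3}-1+\rho+\rho^{2}}{(1+\rho)\sigma}.
\end{equation}
As $\sigma^{3}\geq1-3\rho^{2}/2$, the numerator is at least $(1-\rho)(1+2\rho)>0$. So $\mathcal M$ increases from $0$ to $1$.

Eq.~(\ref{cloud}) therefore describes an extended body with positive surface density and no central point mass. Its Einstein ring has radius $\sqrt3R/2$, and a quarter of its mass lies outside that ring. Nevertheless its light curve at distance $D$ is exactly $A_{P}$, for every $u$.

\section{Uniqueness of the deflection law}
\label{sec4}
The freedom in Eq.~(\ref{family}) is removed by one more set of data.

\medskip
\noindent\textbf{Theorem 2.} \emph{Two admissible laws coincide, together with their capture radii $b_{c}$, in each of the following cases.}

\emph{(a) Both are tame, and their light curves agree at two distances $D_{1}<D_{2}$.}

\emph{(b) Both are tame, and their light curves and centroids agree at one distance.}

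\emph{(c) Both are $o(b^{-1/2})$ at infinity, and their light curves agree for all $D$ in an open interval.}
\medskip

We first record what tameness gives. The lens equation implies $y\leq D\alpha(b_{-})$, so Eq.~(\ref{tame}) yields $b_{-}^{2}-b_{c}^{2}=o(1/y)$. For two tame laws with the same light curve, $\Delta$ is even, and hence
\begin{equation}
\Delta(y)=\tilde b_{-}^{2}-b_{-}^{2}=c+o(1/y)\quad(y\to\infty),\qquad c=\tilde b_{c}^{2}-b_{c}^{2}.
\label{tail}
\end{equation}

\emph{Proof of (a).} We compare weighted areas of the region between the two graphs. A similar device is used for Hammer's X-ray problem in geometric tomography \cite{Volcic,Gardner}.

In the quadrant $b>0$, $\chi>0$, let $H$ be the set where $b\leq b_{c}$ or $\chi\leq\alpha(b)$. Let $E$ be the symmetric difference of $H$ and $\tilde H$, and put $y_{i}=b-D_{i}\chi$. A subscript $i$ refers to the distance $D_{i}$. The line $y_{i}=y$ meets $E$ in the segment between $b=X_{i}(y)$ and $b=\tilde X_{i}(y)$. With the measure $d\mu=2b\,db\,d\chi$, it follows that
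\begin{equation}
N_{i}(s,t)\equiv\mu\big(E\cap\{s<y_{i}<t\}\big)=\frac{1}{D_{i}}\int_{s}^{t}|\Delta_{i}(y)|\,dy .
\label{N}
\end{equation}

Define
\begin{equation*}
\lambda=\frac{D_{2}}{D_{1}},\qquad B=\max\{X_{2}(0),\tilde X_{2}(0)\},\qquad h=(\lambda-1)B,\qquad W=E\cap\{y_{2}<0<y_{1}\}.
\end{equation*}
On $E\cap\{y_{2}<0\}$ we have $b\leq B$. On $E\cap\{y_{1}>0\}$ we have $\chi\leq B/D_{1}$, because $X_{1}(y)-y$ decreases and $X_{1}(0)<X_{2}(0)$, and likewise for $\tilde\alpha$. So $W$ is bounded, and
\begin{align}
y_{2}&=\lambda y_{1}-(\lambda-1)b\geq\lambda y_{1}-h &&\text{on } E\cap\{y_{2}<0\},\label{in}\\
0&<y_{1}-y_{2}\leq h &&\text{on } E\cap\{y_{1}>0\}.\label{out}
\end{align}

Take $Y>B$ and $Y'=\lambda Y+h$. By (\ref{in}), the disjoint sets $W$ and $E\cap\{-Y<y_{1}<0\}$ both lie in $\{-Y'<y_{2}<0\}$. By (\ref{out}), the disjoint sets $W$ and $E\cap\{0<y_{2}<Y'\}$ both lie in $\{0<y_{1}<Y'+h\}$. Therefore
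\begin{equation*}
\mu(W)\leq N_{2}(-Y',0)-N_{1}(-Y,0),\qquad
\mu(W)\leq N_{1}(0,Y'+h)-N_{2}(0,Y').
\end{equation*}
We add these inequalities and use $\big||\Delta_{i}(y)|-|\Delta_{i}(-y)|\big|\leq|\delta P_{i}(y)|$, where $\delta P_{i}$ denotes $\tilde P_{2}-P_{2}$ at distance $D_{i}$. The result is
\begin{equation}
2\mu(W)\leq N_{1}(Y,\lambda Y+2h)+\frac{1}{D_{1}}\int_{0}^{Y}|\delta P_{1}|\,dy+\frac{1}{D_{2}}\int_{0}^{\lambda Y+h}|\delta P_{2}|\,dy .
\label{stab}
\end{equation}
So far we have used only admissibility.

Under the hypotheses of (a), both integrals vanish and Eq.~(\ref{tail}) holds at both distances. Since $y_{2}<y_{1}$, we have $N_{1}(0,Y)\leq\mu(W)+N_{2}(0,Y)$. Dividing by $Y$ and letting $Y\to\infty$ gives $|c|/D_{1}\leq|c|/D_{2}$. Thus $c=0$ and the capture radii agree. Now $\Delta_{1}=o(1/y)$, so $N_{1}(Y,\lambda Y+2h)\to0$, and (\ref{stab}) gives $\mu(W)=0$.

Between the Einstein radii $R_{i}=X_{i}(0)$, the graph of $\alpha$ lies in the open wedge $y_{2}<0<y_{1}$. If the two laws differed there, continuity would give $\mu(W)>0$. Hence $\tilde\alpha=\alpha$ on $[R_{1},R_{2}]$.

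It remains to extend this equality. The map
\begin{equation*}
J_{i}(b)=X_{i}\big(D_{i}\alpha(b)-b\big)
\end{equation*}
exchanges the two images of a source. It is a decreasing involution of $(b_{c},\infty)$ that fixes $R_{i}$. Because $\Delta_{i}$ is even, $J_{i}$ preserves the set where $\tilde\alpha=\alpha$. Both maps therefore preserve the component $I$ of this set that contains $[R_{1},R_{2}]$.

Suppose that $I$ had a finite right endpoint $b_{2}$. Then $J_{1}(b_{2})$ and $J_{2}(b_{2})$ would both equal its left endpoint $b_{1}$. This means
\begin{equation*}
b_{1}+b_{2}=D_{i}\,[\alpha(b_{1})+\alpha(b_{2})]\qquad\text{for } i=1,2,
\end{equation*}
which is impossible. So $I$ is unbounded, and applying $J_{1}$ gives $I=(b_{c},\infty)$. $\square$

\emph{Proof of (b).} By Eq.~(\ref{AC}), $\Delta$ is even and $\tilde P_{3}-P_{3}$ is a constant $v$:
\begin{equation}
v=\big[(b_{+}^{2}+\Delta)^{3/2}-b_{+}^{3}\big]+\big[(b_{-}^{2}+\Delta)^{3/2}-b_{-}^{3}\big].
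\label{v}
\end{equation}
As $y\to\infty$, both $\Delta=\tilde b_{-}^{2}-b_{-}^{2}$ and the second bracket are bounded. The first bracket equals $\frac32y\Delta\,[1+o(1)]$. Hence $\Delta\to0$, the second bracket tends to zero, and
\begin{equation}
y\Delta(y)\to\frac{2v}{3}.
\label{lim}
\end{equation}
Tameness has not been used up to here. With it, Eq.~(\ref{tail}) forces $c=0$ and $v=0$. The right side of (\ref{v}) is strictly increasing in $\Delta$, so $\Delta\equiv0$. $\square$

\emph{Proof of (c).} Differentiating Eq.~(\ref{lens}) at fixed $y$ gives $D\partial_{D}X=(X-y)\partial_{y}X$. The signed second image $-X(-y)$ obeys the same equation. Hence
\begin{equation}
D\,\partial_{D}P_{n}+y\,\partial_{y}P_{n}=\frac{n}{n+1}\,\partial_{y}P_{n+1}.
\label{hier}
\end{equation}
For $n=2$ this reads $D\partial_{D}P_{2}=2yA(C-y)$, a lensing form of the transport-of-intensity equation of optics \cite{Teague}. Equal light curves on an interval of distances thus imply equal centroids. So Eqs.~(\ref{v}) and (\ref{lim}) hold, with the $C^{1}$ function $v(D)=2[\tilde X(0)^{3}-X(0)^{3}]$.

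Next, $\tilde P_{4}-P_{4}=2\Delta P_{2}$, which vanishes at $y=0$. Eq.~(\ref{hier}) with $n=3$ then gives
\begin{equation}
\Delta=\frac{\kappa y}{P_{2}},\qquad \kappa=\frac23D\frac{dv}{dD}.
\end{equation}
Since $P_{2}/y^{2}\to1$, Eq.~(\ref{lim}) shows that $v=3\kappa/2$.

Fix $D$. Exchanging the two laws if necessary, we may assume $\kappa\geq0$. Then $\Delta\geq\kappa y/b_{+}^{2}\geq0$. The first bracket in (\ref{v}) is at least $\frac32b_{+}\Delta\geq\frac32\kappa y/b_{+}$, and the second is at least $\Delta^{3/2}$. Therefore
\begin{equation}
(b_{+}\Delta)^{3/2}\leq\frac32\kappa\,b_{+}^{1/2}(b_{+}-y)=\frac32\kappa D\,b_{+}^{1/2}\alpha(b_{+}).
\end{equation}
As $y\to\infty$, the left side tends to $\kappa^{3/2}$ and the right side to zero. So $\kappa=0$ and $\Delta\equiv0$. $\square$
\medskip

Part (c) applies in particular to the laws $4m/b+k/b^{2}$ with $k>0$, which are not tame. Within the admissible class, no modification of a law of finite mass leaves all of its light curves unchanged. The inverse-square exception of \cite{Asada} exists only at linear order. By part (a), the point mass is also the only tame lens that gives its Paczy\'{n}ski curves at two distances.

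Theorem 2 concerns the model (\ref{lens}) on the whole range of $y$, and this range matters. For example, the laws $k/(b\mp\ell)$, with $k,\ell>0$, both give
\begin{equation*}
2P_{2}=(y+\ell)\sqrt{(y-\ell)^{2}+4kD}+(y-\ell)\sqrt{(y+\ell)^{2}+4kD}
\end{equation*}
for $y<kD/\ell$. The second of them is not admissible, and it loses an image beyond that point.

For a real black hole, Eq.~(\ref{lens}) is accurate only for $y\ll D$. The part of the argument that applies in this range is the stability estimate (\ref{stab}), which uses a finite interval of $y$ and allows for errors in the data. It controls the difference of the two laws between the Einstein radii by those errors and by the difference of the laws in the far zone. If $\tilde\alpha-\alpha\sim k/b^{2}$ there, the far-zone term tends to $2|k|\ln\lambda$.

\section{Light curves of the acoustic black hole}
\label{sec5}
We now ask how large the signal of $\xi$ is. The small parameter is
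\begin{equation}
\varepsilon=\frac mR=\sqrt{\frac{m}{4D}} .
\end{equation}
The signal turns out to be of order $\varepsilon^{2}$, the same order as the error of Eq.~(\ref{lens}). We therefore use the exact lens map \cite{Perlick} for the two direct images. This section holds for all $\xi\geq0$.

Place a static observer at radius $r_{O}$ and a static source at radius $r_{S}$. Let $\gamma$ be the angle, at the lens, between the source and the direction opposite to the observer. Set $D=r_{O}r_{S}/(r_{O}+r_{S})$, $y=D\gamma$ and $\zeta=D/r_{O}$. Integrating the orbit equation gives, for the two images,
\begin{equation}
\pm\gamma=\psi(b,r_{O})+\psi(b,r_{S})-\alpha(b),\qquad
\psi(b,r)=\int_{0}^{b/r}\frac{dz}{\sqrt{1-z^{2}f(b/z)}} .
\label{exact}
\end{equation}

A ray makes an angle $\Theta$ with the radial direction, where $\sin\Theta=b\sqrt f/r$. The photons emitted into $db$ fill a solid angle proportional to $b\,db/\cos\Theta_{S}$. At the observer they cross an area proportional to $\cos\Theta_{O}\sin\gamma\,|d\gamma|$. Hence
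\begin{equation}
A=\sum_{\pm}\frac{b\,|db/d\gamma|}{D^{2}\sin\gamma\,\cos\Theta_{O}\cos\Theta_{S}} .
\label{Aexact}
\end{equation}
A factor independent of $\gamma$ has been absorbed into the source flux.

To compare lenses of slightly different mass, we keep $R$ and $\varepsilon$ fixed and give the lens the mass $m(1+\eta)$, with $\eta=O(\varepsilon^{2})$. Put $x=b/R$ and $u=y/R$. Then $\gamma=4\varepsilon u$, $b/r_{O}=4\varepsilon\zeta x$ and $b/r_{S}=4\varepsilon(1-\zeta)x$. Also $\psi=b/r+b^{3}/(6r^{3})+O(\varepsilon^{5})$. Eq.~(\ref{exact}) becomes
\begin{equation}
\pm u=x-\frac{1+\eta}{x}-\frac{a_{2}\varepsilon}{4x^{2}}-\frac{a_{3}\varepsilon^{2}}{4x^{3}}
+\frac83\big[\zeta^{3}+(1-\zeta)^{3}\big]\varepsilon^{2}x^{3}+O(\varepsilon^{3}).
\label{scaled}
\end{equation}
Eq.~(\ref{Aexact}) differs from the thin-lens magnification of each image by the factor
\begin{equation}
\frac{\gamma}{\sin\gamma\cos\Theta_{O}\cos\Theta_{S}}
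=1+\varepsilon^{2}\Big\{\tfrac83u^{2}+8\big[\zeta^{2}+(1-\zeta)^{2}\big]x^{2}\Big\}+O(\varepsilon^{4}).
\label{weight}
\end{equation}

These functions are analytic near $\varepsilon=0$, and at $\varepsilon=0$ the right side of (\ref{scaled}) has derivative $1+x^{-2}>0$. By the implicit function theorem, the expansions below hold together with their $u$ derivatives. They are uniform for $|u|\leq U$, with $U$ fixed, and for all $\xi$ and $\zeta$.

The last displayed term of (\ref{scaled}) and the factor (\ref{weight}) are already of order $\varepsilon^{2}$, so they act only on the zeroth-order images. They add to $uA$ a bounded term $\varepsilon^{2}g(u,\zeta)$ that is independent of $\xi$ and $\eta$. The remaining terms of (\ref{scaled}) have the form $u=x-1/x-\varphi(x)$. Lagrange's formula, with $x_{0}$ and $S$ from (\ref{pacz}), gives
\begin{align}
x^{2}&=x_{0}^{2}+\frac{2x_{0}^{2}\varphi(x_{0})}{S}+\frac{d}{du}\frac{x_{0}^{2}\varphi(x_{0})^{2}}{S}+O(\varepsilon^{3})\notag\\
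&=x_{0}^{2}+\frac{a_{2}\varepsilon}{2S}+\eta\left(1+\frac uS\right)+\frac{a_{3}\varepsilon^{2}}{4}\left(1-\frac uS\right)
+\frac{a_{2}^{2}\varepsilon^{2}}{32}\left[\frac{u(u^{2}+6)}{S^{3}}-1\right]+O(\varepsilon^{3}).
\label{x2}
\end{align}
Only the part odd in $u$ contributes to $P_{2}$, so the term of order $\varepsilon$ drops out. Differentiating the odd part, we obtain
\begin{equation}
uA=\frac{u^{2}+2}{S}+\frac{4\eta-a_{3}\varepsilon^{2}}{S^{3}}+\frac{3a_{2}^{2}\varepsilon^{2}}{4S^{5}}+\varepsilon^{2}g(u,\zeta)+O(\varepsilon^{3}).
\label{uA}
\end{equation}

The $a_{2}$ and $a_{3}$ terms agree with Eqs.~(35) and (38) of \cite{KP2}, which were derived from an approximate lens equation. What matters here is that $a_{3}$ enters only through $4\eta-a_{3}\varepsilon^{2}$, as Eq.~(\ref{cube}) anticipates. It can be absorbed into the mass, and only $a_{2}^{2}$ distinguishes the shapes.

Let $A_{\xi}$ belong to the acoustic lens of total mass $m$, and $A_{m'}$ to a Schwarzschild lens of mass $m'=m(1+\eta)$. Eqs.~(\ref{an}) and (\ref{uA}) give
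\begin{equation}
\frac{A_{\xi}}{A_{m'}}-1=\frac{4(\eta_{0}-\eta)(u^{2}+4)-K\varepsilon^{2}}{(u^{2}+2)(u^{2}+4)^{2}}+O(\varepsilon^{3}),
\label{res}
\end{equation}
where
\begin{equation}
K=\frac{27\pi^{2}}{64}\,q(10-q),\qquad \eta_{0}=\left(4q-\frac{2p}{3}\right)\varepsilon^{2}.
\end{equation}
Optimizing over $m'$ gives the size of the signal.

\medskip
\noindent\textbf{Theorem 3.} \emph{Fix $U\geq3/2$. Uniformly in $\xi\geq0$ and in $r_{O}/r_{S}$,}
\begin{equation}
\delta\equiv\inf_{m/2\leq m'\leq2m}\ \sup_{0<u\leq U}\left|\frac{A_{\xi}}{A_{m'}}-1\right|
=\frac{K\varepsilon^{2}}{\nu}+O(\varepsilon^{3}).
\label{delta}
\end{equation}
\emph{Here $\nu=2t_{0}^{2}(t_{0}-1)\approx383.5$, and $t_{0}\approx6.120$ is the real root of $t^{3}-7t^{2}+8t-16=0$. Numerically, $K/\nu\approx0.01086\,q(10-q)$, which never exceeds $0.174$.}
\medskip

\emph{Proof.} The case $\xi=0$ is trivial, so let $K>0$. As $u\to0$, the ratio $A_{\xi}/A_{m'}$ tends to $\sqrt{m/m'}\,[1+O(\varepsilon^{2})]$. Only $\eta=O(\varepsilon^{2})$ can therefore be optimal, and Eq.~(\ref{res}) applies. Put $t=u^{2}+4$ and $4(\eta_{0}-\eta)=zK\varepsilon^{2}$. The leading term of (\ref{res}) is $K\varepsilon^{2}F_{z}(t)$, with
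\begin{equation*}
F_{z}(t)=\frac{zt-1}{t^{2}(t-2)} .
\end{equation*}
For $z_{0}=(3t_{0}^{2}-4t_{0})/\nu$ we have the identity
\begin{equation*}
t^{2}(t-2)-\nu(z_{0}t-1)=(t-t_{0})^{2}(t+2t_{0}-2).
\end{equation*}
So $F_{z_{0}}\leq1/\nu$ for $t\geq4$, with equality at $t_{0}$, that is, at $u\approx1.456<U$.

The function $t^{2}(t-2)+\nu(z_{0}t-1)$ increases for $t\geq4$, and it vanishes at $t=4$ by the cubic equation for $t_{0}$. So $F_{z_{0}}\geq-1/\nu$, with equality at $t=4$. Raising $z$ raises $F_{z}(t_{0})$, and lowering $z$ lowers $F_{z}(4)$. Hence $z_{0}$ is optimal. $\square$
\medskip

Table~\ref{tab1} evaluates Eq.~(\ref{delta}) for the three systems of \cite{AKKI}. Following that paper, it identifies the catalogue mass with $M$. Since $(1+\xi)q<8$, the leading term of $\delta$ stays below $0.87\,M/(4D)$ for every $\xi$.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
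\hline
Lens & $M$ [$M_{\odot}$] & $D$ [kpc] & $M/(4D)$ & \multicolumn{3}{c|}{$\delta$} \\ \hline
 & & & & $\xi=2$ & $\xi=4$ & $\xi=6$ \\ \hline
Cygnus X-1 & 14.8 & 1.449 & 12.2 & 5.82 & 7.40 & 8.21 \\
A0620-00 & 11 & 0.949 & 13.9 & 6.60 & 8.40 & 9.31 \\
GRO J1655-40 & 7.02 & 1.920 & 4.37 & 2.08 & 2.65 & 2.94 \\ \hline
\end{tabular}
\caption{Leading term of the residual $\delta$ left by the best Schwarzschild fit, for a bulge source at $8$ kpc. The last four columns are in units of $10^{-17}$.}
\label{tab1}
\end{table}

The parameter $q$ is unchanged under $\xi\to1/\xi$, while $p\to\xi p$. By Eq.~(\ref{uA}), the lens with parameter $1/\xi$ and total mass $m[1+\frac23(\xi-1)p\,\varepsilon^{2}]$ reproduces $A_{\xi}$ through order $\varepsilon^{2}$. At this order one light curve gives $\xi$ only up to inversion. The required mass offset depends on $D$, so a second distance removes the ambiguity.

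We can also account for the larger differences reported in \cite{AKKI}. There the source position $\hat\beta$ is measured in units of the corrected ring radius, which by (\ref{x2}) is $R(1+a_{2}\varepsilon/8)$ to first order. Holding $\hat\beta=1$ thus moves the source, and changes $A_{P}$ by $-a_{2}\varepsilon/5^{3/2}$. At fixed $M$ and $D$,
\begin{equation*}
a_{2}\varepsilon\propto\frac{5+2\xi+5\xi^{2}}{(1+\xi)^{3/2}} .
\end{equation*}
The differences $A|_{\xi=0}-A|_{\xi=6}$ and $A|_{\xi=0}-A|_{\xi=2}$ should then be positive and have the ratio
\begin{equation}
\frac{197/7^{3/2}-5}{29/3^{3/2}-5}\approx9.70 .
\end{equation}
The reported values, $3.59\times10^{-9}$ and $3.70\times10^{-10}$, have this sign and this ratio. They are explained by the change of unit, which a fit to the data absorbs.

\section{Probabilistic characteristics of microlensing}
\label{sec6}
Consider any population of acoustic lenses, with arbitrary distributions of $M$, $\xi$, position and velocity. Replace each lens by its best-fitting Schwarzschild lens on the same trajectory, and let $\delta$ now denote the largest residual in the population. As in \cite{AKKI}, we describe an event by evaluating the static magnification along the source track.

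Let $y_{T}$ be the source position at which the magnification reaches the usual threshold $3/\sqrt5$. For lenses of number density $n$ and transverse velocity $v_{T}$, the optical depth and the event rate per star are
\begin{equation}
\tau=\pi\int_{0}^{D_{S}}n\,\langle y_{T}^{2}\rangle\,dD_{L},\qquad
\Gamma=2\int_{0}^{D_{S}}n\,\langle v_{T}y_{T}\rangle\,dD_{L}.
\end{equation}
At the threshold $d\ln A_{P}/d\ln u=-8/15$. To leading order, the replacement therefore changes $\Gamma$ and the event durations by a fraction of at most $15\delta/8$, and $\tau$ by at most $15\delta/4$. The scalings $\tau\propto1+\xi$ and $\Gamma\propto\sqrt{1+\xi}$ of \cite{AKKI} are correct at fixed $M$ and $n$. However, they are those of ordinary black holes of mass $(1+\xi)M$.

No other statistic of the same photometry can do substantially better. Suppose the data are independent Poisson counts, taken while the sources lie within $u\leq U$. Let their means be $n_{j}$ for the Schwarzschild population and $n_{j}(1+\delta_{j})$ for the acoustic one. Then $|\delta_{j}|\leq\delta$, because averaging over a stellar disc and adding blended light cannot increase a relative bound.

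With $\mathcal N=\sum_{j}n_{j}$, the Hellinger affinity of the two distributions is
\begin{equation}
\mathcal F=\exp\Big[-\frac12\sum_{j}n_{j}\big(\sqrt{1+\delta_{j}}-1\big)^{2}\Big]\geq e^{-\mathcal N\delta^{2}/2}.
\end{equation}
Their total variation distance is at most $\sqrt{1-\mathcal F^{2}}\leq\delta\sqrt{\mathcal N}$. This bound is preserved by averaging over the unknown lens parameters, with $\mathcal N$ an upper bound on the expected count, and by any selection of events. For every test between the two populations, the two error probabilities thus obey
\begin{equation}
P_{\rm I}+P_{\rm II}\geq1-\delta\sqrt{\mathcal N}.
\end{equation}

For $\delta\leq10^{-16}$, a useful test needs $\mathcal N\gtrsim10^{32}$. By comparison, $10^{9}$ stars, each giving $10^{5}$ photons per second for ten years, supply $\mathcal N\approx3\times10^{22}$. Then $\delta\sqrt{\mathcal N}<2\times10^{-5}$.

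The remaining way to obtain $\xi$ is to know $M$ independently, since $\xi=m/M-1$. A companion star would provide $M$ if massive bodies moved in the background Schwarzschild metric while light moved in the acoustic one. If both move in the acoustic metric, Kepler's law also measures $m$, and the comparison gives nothing.

\section{Conclusion}
\label{sec7}
We have determined what unresolved microlensing can establish about a circular two-image lens, and applied the answer to acoustic Schwarzschild black holes. The findings are as follows.

i. A single light curve fixes the deflection law only up to the even function in Eq.~(\ref{family}). Even an exact Paczy\'{n}ski curve does not imply that the lens is compact.

ii. A second source distance, or the centroid shift, fixes a tame law completely. This class includes the Schwarzschild black hole and every acoustic black hole with an acoustic horizon. An interval of distances fixes any admissible law of finite mass, including those with an inverse-square term.

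iii. After the mass is fitted, the signal of $\xi$ is $0.01086\,q(10-q)\,m/(4D)$ to leading order, and it is the same for $\xi$ and $1/\xi$. For the Galactic systems considered it is about $10^{-16}$ or less. Photometric surveys of such lenses measure $(1+\xi)M$ and cannot separate its two factors.

Items i and ii are exact within the thin-lens model, with the geometry known. Item iii uses exact geodesics for the two direct images. Relativistic images, retardation due to the motion of the lens, and wave effects are not included, and we have not proved admissibility for $0<\xi<4$. Whether the uniqueness in item ii persists for the exact lens map with all its images remains open.

\end{document}
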